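\documentclass[aps,pra,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\mathrm{Pf}\!}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\begin{document}

\title{Surface and Trap Modes of a Bose-Einstein Condensed Cloud\\
beyond the Thomas-Fermi Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the long-wavelength expansion of every branch of surface modes of a
condensate in a linear potential, through order $q^5$ in the squared frequency
and with a remainder proved to be $O(q^6)$. The coefficients of $q^4\ln q$ and
$q^4$ are found in closed form. For the lowest branch the variational constant
$0.15$ of Al Khawaja, Pethick and Smith is replaced by the exact value
$-8\zeta'(-1)-\frac43\ln2-\gamma_E=-0.178\ldots$. The same calculation gives the
complete terms of order $R^{-4}\ln R$ and $R^{-4}$ for every collective mode of
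a cloud of radius $R$ in an isotropic harmonic trap in one, two or three
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The frequencies of collective modes are among the most accurately measured
properties of trapped condensates. At zero temperature they are described by
small oscillations about the ground state of the Gross-Pitaevskii equation
\begin{equation}
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\nabla^2\psi+V\psi+U_0|\psi|^2\psi ,
\label{gp}
\end{equation}
where $m$ is the atomic mass, $V$ the trapping potential and $U_0>0$ the
interaction strength. In a large cloud with chemical potential $\mu$ the density
is close to the Thomas-Fermi value $(\mu-V)/U_0$, and the modes are close to the
hydrodynamic ones found by Stringari \cite{stringari}. This description fails in
a surface layer of thickness
\begin{equation}
\delta=(\hbar^2/2mF)^{1/3},
\end{equation}
where $F$ is the trapping force at the surface \cite{layer}.

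Al Khawaja, Pethick and Smith \cite{aps} studied the effect of this layer on
waves of wavenumber $q$ in the potential $V=Fx$. They found the hydrodynamic
branches $\omega_n^2=(2n+1)Fq/m$, and for $n=0$ a trial function gave them
\begin{equation}
\omega^2\approx\frac{Fq}{m}+\frac{\hbar^2q^4}{m^2}\,[-\ln q\delta+0.15].
\label{old}
\end{equation}
Being variational, this is only an upper bound. Anglin \cite{anglin} later
obtained the dispersion curve at all $q$ by combining numerical and analytical
methods, and Diallo and Henkel \cite{dh} examined the Bogoliubov functions near
the edge.

For a spherical cloud of radius $R$, Fetter and Feder \cite{ff} concluded from
boundary-layer matching that the frequency shifts are of order $R^{-4}$ with no
logarithm, but did not obtain their coefficients. Zambelli and Stringari
\cite{zs} found $R^{-4}\ln R$ terms in sum-rule upper bounds for the monopole
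and quadrupole modes, with constants that depend on the sum rule chosen. Gallo
and Pelinovsky \cite{gp1} proved convergence to the hydrodynamic spectrum for
the one-dimensional problem linearized about the Thomas-Fermi profile.
Convergence in higher dimensions was listed as open in Ref.~\cite{kp}.

Our aim is to determine these corrections exactly, for all modes. For the plane
surface we show that, for each fixed $n$ and $q\delta\to0$,
\begin{equation}
\frac{\omega_n^2}{2n+1}=\frac{Fq}{m}+\frac{\hbar^2q^4}{m^2}
\left[-\ln q\delta+C_0-H_n+\frac{20}{27}(2n+1)D\,q\delta
+O\big((q\delta)^2\big)\right],
\label{main}
\end{equation}
where
\begin{equation}
C_0=-8\zeta'(-1)-\tfrac43\ln2-\gamma_E=-0.1780\ldots
\label{c0}
\end{equation}
Here $\zeta$ is the Riemann zeta function, $\gamma_E=0.5772\ldots$ is Euler's
constant, and $H_x=\gamma_E+\Gamma'(x+1)/\Gamma(x+1)$ is the harmonic number.
The positive number $D$ is an integral over the static profile,
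Eq.~(\ref{D}). The corresponding result for a harmonic trap is
Eq.~(\ref{trap}). To our knowledge the constant (\ref{c0}), the corrections for
$n\ge1$, the $q^5$ term and the general trap formula are new.

In Sec.~II we evaluate the static integrals that are needed. In Sec.~III we
calculate exactly by how much a hydrodynamic mode fails to satisfy the
Bogoliubov equations. In Sec.~IV we remove the leading part of this error by
letting the surface layer relax, and obtain the frequencies. The two-sided error
bound and an estimate for the profile in a trap are proved in the appendices.

\section{Static properties}

We treat the two geometries together. For the plane we take the unit of length
to be $\ell=1/q$. For the trap $V=m\omega_{\rm ho}^2r^2/2$ in $d\le3$ dimensions
we take $\ell=R$, with $\mu=m\omega_{\rm ho}^2R^2/2$ and
$F=m\omega_{\rm ho}^2R$. We put $\eps=\delta/\ell$ and $w=(\mu-V)/F\ell$, so
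that $w=-x$ for the plane and $w=(1-r^2)/2$ for the trap. With the density in
units of $F\ell/U_0$, the ground state $\psi(w)>0$ obeys
\begin{equation}
\eps^3\nabla^2\psi=(\psi^2-w)\psi .
\label{static}
\end{equation}
For the plane the solution is $\psi_p=\eps^{1/2}\Psi(w/\eps)$, where
\begin{equation}
\Psi''=\Psi^3-y\Psi
\label{p2}
\end{equation}
and $\Psi(y)$ is the Hastings-McLeod solution of this Painlev\'e equation.

We use three known properties of $\Psi$. First, it is positive and increasing,
with $\Psi\sim\sqrt2\,{\rm Ai}(-y)$ for $y\to-\infty$ and
$\Psi=y^{1/2}[1-1/(8y^3)+O(y^{-6})]$ for $y\to\infty$, and these expansions may
be differentiated \cite{hm,gp2}. Second, $3\Psi^2-y$ has a positive lower bound
(Lemma 2.2 of Ref.~\cite{gp2}). Third, the column density
$N(y)=\int_{-\infty}^y\Psi^2$ satisfies, for $L\to\infty$,
\begin{equation}
\frac12\int_{-\infty}^LN\,dy=\frac{L^3}{12}+\frac18\ln L-\frac{\ln2}{24}
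-\zeta'(-1)+o(1).
\label{tw}
\end{equation}
The left side is $-\ln F_2(-L)$, where $F_2$ is the Tracy-Widom distribution.
The constant was conjectured in Ref.~\cite{tw} and proved in Ref.~\cite{dik}.

Differentiation verifies the familiar force balance \cite{aps,tw,km}
\begin{equation}
N=\Psi'^2+y\Psi^2-\tfrac12\Psi^4 ,
\label{N}
\end{equation}
whence $N=y^2/2+1/(4y)+O(y^{-4})$ at large $y$. Equations (\ref{p2}) and
(\ref{N}) imply $\Psi'^2=N+\frac13(\Psi\Psi'-yN)'$. With (\ref{tw}) this gives
\begin{equation}
\int_{-\infty}^L\Psi'^2dy=\tfrac14(\ln L+\kappa)+O(L^{-3}),\qquad
\kappa=\tfrac13-\tfrac13\ln2-8\zeta'(-1),
\label{kappa}
\end{equation}
the size of the remainder following from $\Psi'^2=1/(4y)+O(y^{-4})$. Thus the
cutoff $0.240$ in the surface energy of Ref.~\cite{aps}, found there
numerically, is $e^{-\kappa}=0.2403\ldots$.

The relaxation of the layer will be described by the functions
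\begin{equation}
X=\Psi-2y\Psi',\qquad G=2N-y\Psi^2,\qquad
\Phi(y)=\int_y^\infty\frac{G}{\Psi^2}\,dy' .
\end{equation}
For large positive $y$ we have $X=O(y^{-5/2})$ and $G,\Phi=O(1/y)$. For
$y\to-\infty$, $\Phi$ and its derivatives grow at most as powers. From
(\ref{p2}),
\begin{equation}
-X''+(3\Psi^2-y)X=6\Psi'',\qquad -(\Psi^2\Phi')'=G'=\Psi X .
\label{X}
\end{equation}
We also define the constants
\begin{equation}
D=\int_{-\infty}^\infty\frac{(2N-y\Psi^2)^2}{\Psi^2}\,dy,\qquad
\kappa_1=\lim_{L\to\infty}\left[\int_{-\infty}^Ly\Psi'^2dy-\frac L4\right].
\label{D}
\end{equation}
They are related, since by (\ref{p2}) and (\ref{N})
\[
\frac{G^2}{\Psi^2}+\frac92y\Psi'^2=\left[\frac54\Psi^2+N^2-\frac12y^2N
-4N\frac{\Psi'}{\Psi}+\frac32y\Psi\Psi'\right]' .
\]
The bracket vanishes at $-\infty$ and equals $9y/8+O(y^{-2})$ at $+\infty$, so
$\kappa_1=-2D/9$. Finally, $X\Psi''=(\Psi\Psi'-y\Psi'^2)'$, and partial
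integration gives
\begin{equation}
\int X\Psi''=\tfrac14,\qquad \int yX\Psi''=\kappa_1,\qquad
\int X\Psi'=-2\kappa_1,\qquad \int\Psi X\Phi=D .
\label{moments}
\end{equation}

To keep track of errors we put $s=|w|+\eps$. We write $v\in\cS_\alpha$ if for
every $j\ge0$ there are $C,\beta>0$, independent of $\eps$, such that
$|v^{(j)}(w)|$ is at most $Cs^{\alpha-j}(1+w)^C$ for $w>0$ and at most
$Cs^{\alpha-j}e^{\beta w/\eps}$ for $w<0$. Multiplication by a polynomial
preserves $\cS_\alpha$, and multiplication by $w$ or $\eps$ maps it into
$\cS_{\alpha+1}\subset\cS_\alpha$. Then
\begin{equation}
\psi_p\in\cS_{1/2},\qquad
\chi\equiv\eps^{1/2}X(w/\eps)\in\eps^3\cS_{-5/2},\qquad
\psi-\psi_p\in\eps^3\cS_{-3/2}.
\label{classes}
\end{equation}
The last statement concerns the trap and is proved in Appendix B. For small
$\eps$ it follows that, with some constant $c_*>0$,
\begin{equation}
\begin{gathered}
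3\psi^2-w\ge c_*s\quad(\text{all }w),\qquad \psi^2-w\ge c_*s\quad(w<0),\\
\psi^2\ge c_*s,\quad |\psi^2-w|\le C\eps^3/s^2\quad(w>0).
\end{gathered}
\label{bounds}
\end{equation}

Let $Z(w)$ be a polynomial times the weight $\Omega(w)$ defined in the next
section, and let $\Lambda=\kappa-\ln\eps$. Then
\begin{subequations}\label{rules}
\begin{align}
\int Z\psi'^2dw&\simeq\tfrac14\Big[\Pf\int Zw^{-1}dw+\Lambda Z(0)\Big]
+\kappa_1\eps Z'(0),\label{r1}\\
\int Z(\psi'^2)'dw&\simeq-\tfrac14\Big[\Pf\int Zw^{-2}dw+(\Lambda-1)Z'(0)\Big]
-\kappa_1\eps Z''(0),\label{r2}\\
\int Z\chi\psi''dw&\simeq\tfrac14Z(0)+\kappa_1\eps Z'(0),\qquad
\int Z\chi\psi'dw\simeq-2\kappa_1\eps Z(0),\label{r3}\\
\int Z(\psi^2)'dw&\simeq\int_{w>0}Z\,dw,\qquad \int Z\chi\psi\,dw\simeq0 .
\label{r4}
\end{align}
\end{subequations}
Throughout, $\simeq$ means equality up to $O(\eps^2)$ for the plane and up to
$O(\eps)$ for the trap. The finite part Pf is the integral over $w>\eta$, in the
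limit $\eta\to0$, with the terms in $1/\eta$ and $\ln\eta$ dropped.

To derive these rules we split $Z$ with a smooth cutoff. Away from the surface,
$\psi=\sqrt w+O(\eps^3)$ together with its derivatives. Near the surface we
write $Z=Z(0)+Z'(0)w+O(w^2)$ and use (\ref{kappa}), (\ref{D}) and
(\ref{moments}). The remainder is bounded by
$C\int w^2\eps^3s^{-4}dw=O(\eps^2)$, which proves (\ref{r1}) and (\ref{r3}) for
$\psi_p$. Partial integration gives (\ref{r2}). Equations (\ref{r4}) hold
because $\psi_p^2-\max(w,0)$ and $\chi\psi_p$ are $O(\eps^3s^{-2})$. In the
trap, replacing $\psi_p$ by $\psi$ costs at most
$C\int\eps^3s^{-3}dw=O(\eps)$.

\section{Modes at long wavelengths}

We linearize (\ref{gp}) and eliminate the real part of the perturbation. The
imaginary part $g$ then satisfies
\begin{equation}
BAg=\lambda g,\qquad \lambda=2m\ell\omega^2/F,
\label{bog}
\end{equation}
where
\begin{equation}
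A=-\nabla^2+\frac{\nabla^2\psi}{\psi},\qquad
B=\eps^3A+2\psi^2=-\eps^3\nabla^2+3\psi^2-w .
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for the ordinary scalar product, taken per
unit area for the plane. Since
$\langle\psi\phi,A\psi\phi\rangle=\int\psi^2|\nabla\phi|^2$, we have $A\ge0$ and
$B\ge2\psi^2$. By (\ref{bounds}), also $B\ge c_*s$. The operator $BA$ is the
self-adjoint operator belonging to the form $\langle g,Ag\rangle$ in the norm
\begin{equation}
\|g\|^2\equiv\langle g,B^{-1}g\rangle\le\int\frac{g^2}{c_*s}.
\label{norm}
\end{equation}

Let $\phi$ be smooth and $\theta=\nabla^2\phi$. Applying
$\psi^{-1}A\psi=-\nabla^2-2\nabla\ln\psi\cdot\nabla$ twice, we find
\[
A^2(\psi\phi)=\psi\nabla^2\theta+4\psi_i\theta_i+4\psi_{ij}\phi_{ij}
+2\psi\nabla(\nabla^2\psi/\psi)\cdot\nabla\phi ,
\]
where the subscripts denote Cartesian derivatives. With (\ref{static}) this
yields the exact identity
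\begin{equation}
\begin{gathered}
BA(\psi\phi)=-2\psi\nabla\cdot(w\nabla\phi)+\eps^3\cR,\\
\cR=(4\phi_{ij}-2\theta\delta_{ij})\psi_{ij}+4\theta_i\psi_i+\psi\nabla^2\theta .
\end{gathered}
\label{identity}
\end{equation}
If $\cR$ is dropped we recover the hydrodynamic equation
$-\nabla\cdot(w\nabla\phi)=\nu\phi$, with $\lambda=2\nu$.

The hydrodynamic modes have the form $\phi=Yp(w)$, with $Y$ harmonic. Integrals
of $Y^2$ times a function of $w$ reduce to integrals with the weight
$\Omega\,dw$. In the two geometries,
\[
\begin{array}{llll}
\text{plane:}&Y=\sqrt2\,e^x\cos z,&\Omega=e^{-2w},&\sigma=0,\ l=1,\\
\text{trap:}&Y=r^lY_{lm},&\Omega=(1-2w)^{l+d/2-1},\quad&\sigma=1.
\end{array}
\]
For $d=1$, $l=0,1$ labels the parity. The operators $A$ and $B$ preserve the
sector of functions $Yv(w)$, and we work in one such sector. We abbreviate
\begin{equation}
\tau=\sigma(d-2),\qquad b=2l+\tau,\qquad K=l(l+\tau).
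\end{equation}
Then $\Omega'(0)=-b$, $\nabla^2(Yv)=Y\,Tv$ and
$\nabla w\cdot\nabla(Yv)=Y\,\cD v$, where
\[
T=(1-2\sigma w)\partial_w^2-(b+2\sigma)\partial_w,\qquad
\cD=(1-2\sigma w)\partial_w-l .
\]
With $t=Tp$, the hydrodynamic equation reads
\begin{equation}
wt+\cD p+\nu p=0 .
\label{hydro}
\end{equation}
Its regular solutions are the Laguerre polynomials $p=L_n(2w)$ for the plane
\cite{aps} and the Jacobi polynomials $p=P_n^{(0,b/2)}(1-4w)$ for the trap
\cite{stringari}. They are complete and orthogonal on $w>0$ with the weight
$\Omega$. They satisfy $p(0)=1$ and
\begin{equation}
\nu=l+k,\qquad k=n[b+2\sigma(n+1)],\qquad
M\equiv\int_{w>0}w|\nabla\phi|^2=\frac{\nu}{b+2\sigma(2n+1)} .
\end{equation}
We leave aside the case $\nu=0$, which is the exact zero mode $g=\psi$.

Since $p$ is a polynomial, (\ref{hydro}) holds outside the cloud too. The
function $g_0=\psi Yp$ therefore obeys, everywhere,
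\begin{equation}
(BA-2\nu)g_0=\eps^3\cR,\qquad
f_0\equiv Ag_0=Y[2\nu p\psi'-t(\psi-2w\psi')].
\label{g0}
\end{equation}
Inserting $\psi_{ij}=\psi''w_iw_j-\sigma\psi'\delta_{ij}$ in (\ref{identity}),
we obtain $\cR=Y(c_2\psi''+c_1\psi'+c_0\psi)$, with
\begin{equation}
c_2=2(1-2\sigma w)t+4(\tau+\sigma)\cD p+4Kp,\qquad
c_1=4\cD t+2\tau t,\qquad c_0=Tt .
\end{equation}
These are polynomials of degree at most $n$, $n-1$ and $n-2$.

We shall need their values at the surface. Expanding (\ref{hydro}) about $w=0$
gives
\[
p'(0)=-k,\qquad t(0)=\tfrac12k(k+b)=\tfrac12(\nu^2+\tau\nu-K),\qquad
t'(0)=-\tfrac13(k-b-4\sigma)\,t(0).
\]
It follows that
\begin{equation}
\begin{gathered}
c\equiv c_2(0)=\nu^2-(3\tau+4\sigma)\nu+3K,\qquad 6t(0)+c=4\nu(\nu-\sigma),\\
\Xi\equiv c_2'(0)+kc=-c_1(0)=\tfrac23(2\nu-5\tau-8\sigma)\,t(0).
\end{gathered}
\label{edge}
\end{equation}

\section{Modes at shorter wavelengths}

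For the lowest planar mode, $g_0$ and $f_0$ are the phase and displacement parts
of the trial function of Ref.~\cite{aps}. The residual in (\ref{g0}) has squared
norm of order $\eps^3$, which is the order of the frequency shift itself. A
better trial function is therefore needed. We take
\begin{equation}
g=g_0-g_1,\qquad g_1=\frac c6\,Y\psi\varphi,\qquad \varphi=\eps^2\Phi(w/\eps).
\label{trial}
\end{equation}

Let us estimate the new residual. We have $g_1\in\eps^3Y\cS_{-1/2}$. The second
of Eqs.~(\ref{X}) says that $-\psi_p\varphi''-2\psi_p'\varphi'=\chi$, so by
(\ref{classes})
\begin{equation}
f_1\equiv Ag_1=-\frac c6Y(\psi\,T\varphi+2\psi'\cD\varphi)
\in\frac c6Y\chi+\eps^3Y\cS_{-3/2}.
\label{f1}
\end{equation}
The first of Eqs.~(\ref{X}) gives
$B(Y\chi)\in\eps^3Y(6\psi_p''+\cS_{-1/2})$. Moreover $B$ maps $Y\cS_\alpha$ into
$Y\cS_{\alpha+1}$, and $\cR\in Y(c\psi_p''+\cS_{-1/2})$. Hence, for every $f$ in
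the set on the right of (\ref{f1}),
\begin{equation}
Bf-\eps^3\cR\in\eps^3Y\cS_{-1/2},\qquad \|Bf-\eps^3\cR\|^2=O(\eps^5),
\label{cancel}
\end{equation}
where we used (\ref{norm}) and $\int s^{-2}dw=O(1/\eps)$. In particular
\begin{equation}
\|(BA-2\nu)g\|^2=\|\eps^3\cR-Bf_1+2\nu g_1\|^2=O(\eps^5).
\label{residual}
\end{equation}
The normalization is
\begin{equation}
\langle g,Ag\rangle=M+O(\eps^3|\ln\eps|).
\label{mass}
\end{equation}
Here the term of order $\eps^2$ is absent because $N-y^2/2\to0$, and the other
corrections are bounded by integrals of $\eps^3/s$.

We prove in Appendix A that, as a consequence of (\ref{residual}) and
(\ref{mass}), the $n$th eigenvalue in the sector is
\begin{equation}
\lambda_n=2\nu+\frac{Q}{\langle g,Ag\rangle}+O(\eps^5),\qquad
Q=\langle Ag,(BA-2\nu)g\rangle .
\label{kato}
\end{equation}
This bounds $\lambda_n$ from both sides, and it remains only to evaluate $Q$.

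By (\ref{g0}) and the symmetry of $A$ and $B$,
\[
Q=\eps^3\langle f_0,\cR\rangle+\mathcal J(f_1)-2\nu\langle f_1,g_1\rangle,
\]
where
\[
\mathcal J(f)=\langle f,Bf\rangle-2\eps^3\langle f,\cR\rangle
=\|Bf-\eps^3\cR\|^2-\|\eps^3\cR\|^2 .
\]
According to (\ref{cancel}) we may replace $f_1$ in $\mathcal J$ by $h=\xi\chi$,
with $\xi=Yc_2/6$, at a cost $O(\eps^5)$. For the plane,
$B\chi=6\eps^3\psi''$ exactly, and therefore
$\langle h,Bh\rangle=\eps^3\int(6\xi^2\chi\psi''+|\nabla\xi|^2\chi^2)$. The last
term contributes $O(\eps^5)$. For the trap it is enough that
$\langle h,Bh-\eps^3\cR\rangle=O(\eps^4)$. From (\ref{f1}) and (\ref{moments})
we also have $\langle f_1,g_1\rangle=c^2D\eps^4/36+O(\eps^5)$. Thus
$Q/\eps^3\simeq I_1+I_2+I_3+I_4$, where
\begin{equation}
\begin{aligned}
I_1&=\nu\int\Omega p\,[c_2(\psi'^2)'+2c_1\psi'^2+c_0(\psi^2)']\,dw,\\
I_2&=-\int\Omega t\chi\,(c_2\psi''+c_1\psi')\,dw,\\
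I_3&=-\frac16\int\Omega c_2\chi\,(c_2\psi''+2c_1\psi')\,dw,\qquad
I_4=\frac14\nu c^2\kappa_1\eps .
\end{aligned}
\label{I}
\end{equation}
The first two terms come from $\langle f_0,\cR\rangle$, and the last two from
the relaxation of the layer.

We first collect the terms that do not contain $\kappa_1\eps$. By
(\ref{rules}), those of $I_1$ are
\begin{equation}
I_1^{(0)}=\frac\nu4\left[\Pf\int\Omega p\,\frac{-c_2+2wc_1+4w^2c_0}{w^2}\,dw
+P\Lambda+(\Omega pc_2)'(0)\right],
\label{I10}
\end{equation}
with $P=2c_1(0)-(\Omega pc_2)'(0)$. Equations (\ref{edge}) give
$(\Omega pc_2)'(0)=\Xi-(2\nu+\tau)c$, and so
\begin{equation}
P=(2\nu+\tau)c-3\Xi=2K(4\nu-\tau-4\sigma)-2\tau\nu(\nu-\tau-2\sigma).
\label{P}
\end{equation}
The polynomial part of the fraction in (\ref{I10}) has degree less than $n$ and
is orthogonal to $p$. The finite part therefore equals
$-cJ_2+[2c_1(0)-c_2'(0)]J_1$, where $J_j=\Pf\int\Omega p\,w^{-j}dw$.

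To find $J_1$ and $J_2$ we use Rodrigues' formula, which gives
\[
\mathcal M(u)\equiv\int_{w>0}\Omega p\,w^{u-1}dw
=2^{-u}\,\Gamma(u)\,\frac{(1-u)_n}{n!}
\left[\frac{\Gamma(n+1+b/2)}{\Gamma(n+1+b/2+u)}\right]^\sigma ,
\]
where $(\cdot)_n$ is the rising factorial. The numbers $J_1$ and $J_2$ are the
constant terms in the Laurent series of $\mathcal M$ at $u=0$ and $u=-1$. Since
$\mathcal M(u-1)/\mathcal M(u)=-(n+1-u)[b+2\sigma(n+u)]/(1-u)^2$, we obtain
\begin{equation}
J_1=-\ln2-H_n-\begin{cases}\gamma_E&\text{(plane)},\\
H_{n+b/2}&\text{(trap)},\end{cases}
\qquad J_2=-(k+b)J_1-(2\nu+\tau+2\sigma).
\end{equation}
Consequently $I_1^{(0)}=\frac\nu4[P(\Lambda+J_1)+\Xi+2\sigma c]$. The next two
integrals give
$I_2^{(0)}+I_3^{(0)}=-c\,[6t(0)+c]/24=-c\nu(\nu-\sigma)/6$. Eliminating $\Xi$ by
(\ref{P}), we arrive at
\begin{equation}
I_1^{(0)}+I_2^{(0)}+I_3^{(0)}
=\frac\nu4\left[P\left(\Lambda+J_1-\frac13\right)
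+\frac{\tau+8\sigma}{3}\,c\right].
\label{S0}
\end{equation}

For the plane the terms in $\kappa_1\eps$ are also significant. Let a tilde
denote multiplication by $e^{-w}$. Then $\tilde c_2=2\tilde t+4\tilde p$ and
$\tilde c_1=4\tilde t'$, while (\ref{hydro}) gives
\[
\tilde p=1-\nu w+\frac{\nu^2+1}{4}w^2+\cdots,\qquad
\tilde t=\frac{\nu^2-1}{2}\left(1-\frac\nu3w+\frac{\nu^2+3}{24}w^2+\cdots\right).
\]
By (\ref{rules}), the coefficients of $\kappa_1\eps$ are the following values
at $w=0$:
\begin{align*}
I_1:&\quad \nu[2(\tilde p\tilde c_1)'-(\tilde p\tilde c_2)'']
=\nu(5\nu^4-146\nu^2-51)/12,\\
I_2:&\quad 2\tilde t\tilde c_1-(\tilde t\tilde c_2)'=\nu(-\nu^4+10\nu^2-9)/3,\\
I_3:&\quad \tilde c_2(2\tilde c_1-\tilde c_2')/3=\nu(-\nu^4+2\nu^2+15)/3,\\
I_4:&\quad \nu c^2/4=\nu(\nu^2+3)^2/4 .
\end{align*}
Their sum is $-20\nu^3/3$. For the plane $\nu=2n+1$, $P=8\nu$ and $M=\nu/2$, so
(\ref{kato}) and (\ref{S0}) give
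\begin{equation}
\lambda_n=2\nu+4\nu\eps^3\left[-\ln\eps+\kappa-\tfrac13-\ln2-\gamma_E-H_n
-\tfrac{10}{3}\nu\kappa_1\eps\right]+O(\eps^5).
\end{equation}
Inserting (\ref{kappa}), $\kappa_1=-2D/9$ and $2\eps^3Fq/m=\hbar^2q^4/m^2$, we
obtain the dispersion relation (\ref{main}).

For $n=0$ the integral $I_2$ vanishes, and $I_1$ alone gives the constant
$C_0+\frac13=0.155\ldots$ of Eq.~(\ref{old}). The logarithm of Ref.~\cite{aps}
is thus exact, but the constant is too large by exactly $1/3$. The reason is that
the flow stretches the surface layer as well as displacing it. The stretched
profile is not in local equilibrium, and it lowers its energy by adding a
multiple of $X$. The inertia of this readjustment is the term $I_4$, which
enters at order $q^5$.

For the trap, $\eps^3=\frac12(a_{\rm ho}/R)^4$ with
$a_{\rm ho}=(\hbar/m\omega_{\rm ho})^{1/2}$. Equations (\ref{kato}) and
(\ref{S0}) give, for each fixed $n$ and $l$,
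\begin{equation}
\frac{\omega_{nl}^2}{\omega_{\rm ho}^2}=\nu+\frac{4n+2l+d}{16}
\left(\frac{a_{\rm ho}}R\right)^4\left[P\,\mathcal L+\frac{d+6}3\,c\right]
+O\big((a_{\rm ho}/R)^{16/3}\big),
\label{trap}
\end{equation}
where
\begin{gather*}
\nu=l+n(2n+2l+d),\qquad K=l(l+d-2),\qquad c=\nu^2-(3d-2)\nu+3K,\\
P=2K(4\nu-d-2)-2(d-2)\nu(\nu-d),\\
\mathcal L=\tfrac43\ln(R/a_{\rm ho})-\ln2-8\zeta'(-1)-H_n-H_{n+l+d/2-1}.
\end{gather*}

Two exact frequencies provide checks. Both $P$ and $c$ vanish for the dipole
mode ($n=0$, $l=1$) in every dimension. They also vanish for the two-dimensional
breathing mode ($n=1$, $l=0$), whose frequency is fixed by scale invariance
\cite{pr}. In addition, for large $l=qR$ the explicit terms of (\ref{trap}) go
over into those of (\ref{main}) through order $q^4$.

In three dimensions $P=0$ means $K(4\nu-5)=\nu(\nu-3)$. Then $4\nu-5$ divides
$35$, which for $\nu>0$ leaves $(\nu,K)=(1,2)$, $(3,0)$ and $(10,2)$. Only the
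first pair belongs to a mode. Every mode except the dipole therefore has a shift
of order $R^{-4}\ln R$, contrary to the conclusion of Ref.~\cite{ff}. The
logarithm is not peculiar to the planar geometry.

For the monopole and quadrupole modes in three dimensions the explicit terms of
(\ref{trap}) are
\begin{equation}
\frac{\omega_M^2}{\omega_{\rm ho}^2}
=5-\frac{35}3\frac{a_{\rm ho}^4}{R^4}\Big(L_R+\frac18\Big),\qquad
\frac{\omega_Q^2}{\omega_{\rm ho}^2}
=2+\frac{70}3\frac{a_{\rm ho}^4}{R^4}\Big(L_R-\frac1{10}\Big),
\label{MQ}
\end{equation}
where $L_R=\ln(R/C_1a_{\rm ho})$ and
$C_1=2^{-3/4}e^{7/4+6\zeta'(-1)}=1.268\ldots$. This is the constant in the
kinetic energy that was found numerically in Ref.~\cite{ff}. Both frequencies lie
below the cubic sum-rule bounds of Ref.~\cite{zs}, which contain $L_R$ alone. The
monopole result coincides with the compressibility bound of that paper, which is
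thereby shown to be exact to this order.

For the quadrupole, the compressibility bound is quoted in Ref.~\cite{zs} with
$3/5$ in place of $1/10$, which would contradict (\ref{MQ}). As a check we have
re-evaluated it by the usual boundary-layer method \cite{layer}. By Eq.~(C8) of
Ref.~\cite{zs}, the shift is proportional to
$\partial(E_{{\rm kin},x}-E_{{\rm kin},y})/\partial e$ at $e=0$, for a trap with
$\omega_{x,y}^2=(1\pm e)\omega_{\rm ho}^2$. The cutoff in $w$ varies as
$F^{2/3}$, so $E_{{\rm kin},i}$ is proportional to the average over unit vectors
$\hat n$ of
$\omega_i^2\hat n_i^2[L_R-\frac14\ln(\sum_j\omega_j^2\hat n_j^2/\omega_{\rm ho}^2)]$.
The average of $(\hat n_x^2-\hat n_y^2)^2$ is $4/15$. The derivative is
therefore proportional to $\frac23L_R-\frac1{15}=\frac23(L_R-\frac1{10})$, in
agreement with (\ref{MQ}).

All these results refer to the Gross-Pitaevskii equation, and the remainders are
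not claimed to be uniform in $n$ or $l$. We have not found a closed form for the
integral $D$, and have not evaluated it numerically.

\appendix

\section{Accuracy of the variational estimate}

Let $\lambda_0\le\lambda_1\le\cdots$ be the min-max values of
$\langle g,Ag\rangle/\|g\|^2$ in the sector. Let $\phi^{(j)}$ be the
hydrodynamic modes, normalized on $w>0$, with eigenvalues $\nu_j$. We first show
that the surface layer supports no additional low-lying modes:
\begin{equation}
\liminf_{\eps\to0}\lambda_j\ge2\nu_j .
\label{liminf}
\end{equation}
We may assume $\nu_j>0$. Consider any sequence $\eps\to0$ and any functions
$g=\psi\phi$ with $\langle g,Ag\rangle=1$ whose coefficients
$a_i=\int_{w>0}\phi\,\phi^{(i)}$ vanish for $i<j$. These are $j$ linear
conditions, so by the min-max principle it suffices to show that
$\limsup\|g\|^2\le1/(2\nu_j)$.

Since $\int_{w>0}w\nabla\phi\cdot\nabla\phi^{(i)}=\nu_ia_i$, Bessel's inequality
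and (\ref{bounds}) give
\[
\sum_i\nu_ia_i^2\le\int_{w>0}w|\nabla\phi|^2\le1/c_* .
\]
As $\nu_i\to\infty$, we may pass to a subsequence along which $\phi\to\phi_*$ in
$L^2(w>0)$ and $\sqrt w\,\nabla\phi$ converges weakly. Because $\psi^2\to w$
locally uniformly in $w>0$, lower semicontinuity gives
$\int w|\nabla\phi_*|^2\le1$. Bessel's inequality for $\phi_*$ then gives
$\int\phi_*^2\le1/\nu_j$.

We split $g$ into its parts $g_{\rm in}$ on $w>0$ and $g_{\rm out}$ on $w<0$.
From $B\ge2\psi^2$,
\[
\|g_{\rm in}\|^2\le\frac12\int_{w>0}\phi^2\le\frac1{2\nu_j}+o(1).
\]
For the outer part we use $\eps^3A\ge\psi^2-w$. With (\ref{bounds}) this gives
\[
c_*\int_{w<0}sg^2\le\eps^3+\int_{w>0}|\psi^2-w|\,\psi^2\phi^2
\le\eps^3+C\eps^3\int_{w>0}\frac{\phi^2}{s}.
\]
Since $1/s\le s/\eps^2$, Eq.~(\ref{norm}) yields
$\|g_{\rm out}\|^2\le C\eps+C\int_{w>0}(\eps/s)\phi^2$. This tends to zero,
because $\phi$ converges in $L^2$ while $\eps/s\le1$ tends to zero pointwise.
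Equation (\ref{liminf}) follows. In particular, the spectrum below any fixed
level is discrete when $\eps$ is small.

Now let $g$ be the trial function (\ref{trial}). Equations (\ref{residual}) and
(\ref{mass}) give $\|g\|^2\to M/(2\nu)$, so there is an eigenvalue within
$O(\eps^{5/2})$ of $2\nu$. This applies to each $\nu_j$, the value $\nu_j=0$
being an exact eigenvalue. The $\nu_j$ are distinct, and therefore
(\ref{liminf}) implies $\lambda_j\to2\nu_j$ for every $j$.

Thus $\lambda_n$ is the only point of the spectrum in a fixed neighborhood of
$2\nu=2\nu_n$. It follows that
$|\lambda(\lambda-\lambda_n)|\le C(\lambda-2\nu)^2$ on the whole spectrum. If
$d\varrho$ is the spectral measure of $BA$ in the state $g$, then
\[
\big|Q-(\lambda_n-2\nu)\langle g,Ag\rangle\big|
=\Big|\int\lambda(\lambda-\lambda_n)\,d\varrho\Big|
\le C\|(BA-2\nu)g\|^2=O(\eps^5),
\]
which is (\ref{kato}). This last step is the standard argument of Temple and
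Kato \cite{kato}.

\section{The profile in a harmonic trap}

A uniform expansion of the ground state is given in Ref.~\cite{gp2}. We need
weighted bounds on all its derivatives, and prove them directly. Let
$\Delta_j=(1-2w)\partial_w^2-(d+2j)\partial_w$. This is the radial Laplacian in
$d+2j$ dimensions, and $\partial_w\Delta_j=\Delta_{j+1}\partial_w$. The
difference $v=\psi-\psi_p$ satisfies
\begin{equation}
(-\eps^3\Delta_0+U)v+3\psi_pv^2+v^3=-\eps^3(2w\psi_p''+d\,\psi_p')
\in\eps^3\cS_{-1/2},
\label{v}
\end{equation}
where $U=3\psi_p^2-w\ge u_0s$ for some $u_0>0$, by the first two properties of
$\Psi$ quoted in Sec.~II.

We use the barriers
\[
v_\alpha=(w^2+\eps^2/\beta^2)^{\alpha/2}\big/(1+e^{-\beta w/\eps}).
\]
They obey $|v_\alpha'|\le C(\beta/\eps)v_\alpha$ and
$|v_\alpha''|\le C(\beta/\eps)^2v_\alpha$. Hence
$\eps^3|\Delta_jv_\alpha|\le C\beta sv_\alpha$ for $\eps,\beta\le1$, with $C$
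depending only on $\alpha$ and $j$. For a sufficiently small fixed $\beta$,
\begin{equation}
(-\eps^3\Delta_j+\tfrac12U)v_\alpha\ge\tfrac14u_0\,sv_\alpha .
\label{barrier}
\end{equation}

If $v=\pm C'\eps^3v_{-3/2}$ is inserted in (\ref{v}), the nonlinear terms are
smaller than $s|v|$ by a factor $O(\eps)$. For large $C'$ and small $\eps$, the
functions $\psi_p\pm C'\eps^3v_{-3/2}$ are therefore a supersolution and a
subsolution of (\ref{static}).

An exponentially decaying subsolution $\psi_-$ cannot exceed an exponentially
decaying positive supersolution $\psi_+$, by the argument familiar from
Ref.~\cite{bo}. On the set where $\psi_->\psi_+$ we would have
\[
\eps^3(\psi_-\nabla^2\psi_+-\psi_+\nabla^2\psi_-)
\le\psi_+\psi_-(\psi_+^2-\psi_-^2)<0,
\]
whereas by Green's formula the integral of the left side over that set is
nonnegative. Comparing $\psi$ with each of the two functions above gives
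$|v|\le C'\eps^3v_{-3/2}$. In particular $3\psi^2-w\ge U/2$ for small $\eps$.

Finally we differentiate (\ref{v}) $j$ times. The terms containing $v^{(j)}$ and
its derivatives combine to $(-\eps^3\Delta_j+3\psi^2-w)v^{(j)}$. By induction on
$j$, and after decreasing $\beta$ if necessary, all other terms are bounded by
$C\eps^3sv_{-3/2-j}$. The function $v^{(j)}$ is a smooth function of $r^2$ and
vanishes at infinity. The maximum principle in $d+2j$ dimensions and
(\ref{barrier}) then give $|v^{(j)}|\le C\eps^3v_{-3/2-j}$. This proves that
$\psi-\psi_p\in\eps^3\cS_{-3/2}$.

\begin{thebibliography}{99}
\bibitem{km} K. Kanada and T. Misumi, arXiv:2612.40466. These authors note that
the force balance is an identity from the theory of the Tracy-Widom
distribution.
\end{thebibliography}

\end{document}
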